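\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}

\title{Local and global classification of gradient almost Ricci solitons\\ with harmonic Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gradient almost Ricci solitons with harmonic Weyl tensor in every dimension $n\geq4$. We first settle the case of three distinct Ricci eigenvalues, left open by Borges, Hor\'acio and dos Santos: these solitons correspond locally to the nonaffine solutions of one second order ordinary differential equation. We then list all complete solitons whose radial Weyl curvature is not identically zero. They form four families, in which all multiplicities $(1,r_1,r_2)$ occur. For the remaining complete solitons we prove a global version of Catino's local theorem. As a consequence, a compact soliton with harmonic Weyl tensor and nonconstant potential is either locally conformally flat or covered by a periodic warped product with a negative Einstein fiber.
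\end{abstract}

\section{Introduction and main results}

A connected Riemannian manifold $(M^n,g)$, together with smooth functions $f$ and $\lambda$, is called a gradient almost Ricci soliton when
\begin{equation}\label{fund}
\Ric+\nabla^2f=\lambda g .
\end{equation}
The notion is due to Pigola, Rigoli, Rimoldi and Setti \cite{pigola}, and reduces to that of a gradient Ricci soliton for constant $\lambda$. Throughout the article $n\geq4$, and our subject is the case in which the Weyl tensor $W$ is harmonic.

For constant $\lambda$ this case is well understood. Complete shrinking solitons were treated in \cite{fega,muse}, and Kim obtained local and global classifications in \cite{kim1,kim3}; see also \cite{li}, and \cite{cls} for quasi-Einstein manifolds. Kim's passage from local to global uses real analyticity, which fails for almost solitons.

For variable $\lambda$, Catino \cite{catino} proved that if the radial Weyl curvature $W(\nabla f,\cdot,\cdot,\cdot)$ also vanishes, then $g$ is a warped product with one Einstein fiber near each regular point of $f$; see \cite{horacio} for related results. Kim \cite{kim2} removed the extra hypothesis for $n=4$. He found the local form of the metrics with three Ricci eigenvalues, and the possible underlying manifolds of the complete ones. In arbitrary dimension, Borges, Hor\'acio and dos Santos \cite{bhs} obtained a local multiply warped representation with at most two Einstein fibers, so that $\Ric$ has at most three eigenvalues, and they classified the solitons with exactly two. For $n\geq5$ this leaves open both the case of three eigenvalues and the global problem. These are the questions we address.

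We begin with the models. Let $(N_1,g_1)$ and $(N_2,g_2)$ have dimensions $r_1,r_2\geq1$, with $r_1+r_2=n-1$. Put $p_i=r_i-1$ and assume that
\[
\Ric_{N_i}=p_ik_i\,g_i,\qquad k_i\in\{-1,0,1\},\qquad k_i=0\ \text{ if } r_i=1 .
\]
For a positive function $w(t)$ on a subinterval of $(0,\infty)$, write $u=w-t\dot w$ and $v=\dot w$, and consider the equation
\begin{equation}\label{ode}
2w\ddot w=\frac{\phi(u)}{t^2}+\psi(v),\qquad\text{where}\quad \phi(u)=p_1u(u-k_1),\quad \psi(v)=p_2v(v-k_2).
\end{equation}
To a solution we associate
\begin{equation}\label{model}
\begin{gathered}
g_w=\frac{dt^2}{4tw^2}+\frac tw\,g_1+\frac1w\,g_2,\qquad
f_w=\int\Big(\frac{p_1(u-k_1)}{t}-p_2(v-k_2)\Big)\frac{dt}{2w},\\
\lambda_w=2uv+p_2k_2u+p_1k_1v+2tw\ddot w .
\end{gathered}
\end{equation}

\begin{theorem}\label{thmA}
For every solution $w$ of \eqref{ode}, formulas \eqref{model} define a gradient almost Ricci soliton with harmonic Weyl tensor. If $w$ is not affine, then outside a discrete set of values of $t$ its Ricci tensor has three distinct eigenvalues, of multiplicities $1,r_1,r_2$.

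Conversely, suppose that the Ricci tensor of a gradient almost Ricci soliton with harmonic Weyl tensor has more than two distinct eigenvalues at a point. Then, after multiplying $g$ by a constant, the soliton is given near that point by \eqref{model}, with $w$ a nonaffine solution of \eqref{ode}.
\end{theorem}

If $r_1=1$, equation \eqref{ode} integrates to $\dot w=k_2+Cw^{(n-3)/2}$. Up to the order of the fibers, this is the only case in dimension four. For $r_1,r_2\geq2$ we have no such formula, but we can still determine exactly which solutions are complete. This is our main result.

\begin{theorem}\label{thmB}
Let $(M^n,g,f,\lambda)$ be a complete gradient almost Ricci soliton with harmonic Weyl tensor and $W(\nabla f,\cdot,\cdot,\cdot)\not\equiv0$. After multiplying $g$ by a constant, its universal cover is given by \eqref{model}, with complete fibers and a maximal solution $w$ of one of the following types.
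\begin{enumerate}
\item[\rm(I)] $N_1$ is the unit sphere, $r_2\geq2$, and $w$ is smooth up to $t=0$, with $w(0)=1$ and $\dot w(0)=c$, where $c\leq\max\{0,k_2\}$ and $c\neq k_2$.
\item[\rm(II)] $k_1=k_2=1$, and $u(t_0)=v(t_0)=c$ for some $t_0>0$ and $0<c<1$.
\item[\rm(III)] $k_1\leq0$, $k_2=1$, and $u(t_0)=0$, $v(t_0)=c$ for some $t_0>0$ and $0<c<1$.
\item[\rm(IV)] $k_1\leq0$, $k_2=1$, $\ddot w<0$ for small $t>0$, $w(0^+)=0$ and $\dot w(0^+)=c$, where $0<c<1$ if $k_1=-1$, and $c=1$ if $k_1=0$.
\end{enumerate}
In type {\rm(I)} the manifold is $\R^{r_1+1}\times N_2$, with $t=|x|^2$ on $\R^{r_1+1}$. In the other types it is $\R\times N_1\times N_2$.

Conversely, each choice of these data determines a solution $w$, which defines a complete soliton with $W(\nabla f,\cdot,\cdot,\cdot)\not\equiv0$. The solution is unique, except that in type {\rm(IV)} with $k_1=0$ it is unique up to $w(t)\mapsto w(\gamma t)/\gamma$, $\gamma>0$.
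\end{theorem}

The theorem assumes neither analyticity nor anything about the number of eigenvalues. The only affine solution in the list is $w\equiv1$, of type (I) with $c=0$. It gives the rigid Ricci soliton of \cite[Corollary 1.4]{bhs}. Taking $N_2=\R^{r_2}$ and $c<0$ in type (I), we obtain the following.

\begin{corollary}
For all $r_1,r_2\geq1$ with $r_1+r_2=n-1$, there is a complete gradient almost Ricci soliton on $\R^n$ with harmonic Weyl tensor whose Ricci tensor has three distinct eigenvalues, of multiplicities $1,r_1,r_2$, on an open dense set.
\end{corollary}

We turn to the solitons with zero radial Weyl curvature. Here the local warping function is arbitrary \cite[Section 4.1]{bhs}, and different warped pieces can be joined through Einstein regions on which $f$ is constant. The next result shows that a global warped product can fail to exist in only two situations.

\begin{theorem}\label{thmC}
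Let $(M^n,g,f,\lambda)$ be a complete gradient almost Ricci soliton with harmonic Weyl tensor, $f$ nonconstant and $W(\nabla f,\cdot,\cdot,\cdot)\equiv0$. Then its universal cover is one of the following:
\begin{enumerate}
\item[\rm(a)] a locally conformally flat manifold;
\item[\rm(b)] a warped product $\R\times_hN^{n-1}$, with $N$ Einstein and $f$ a function on $\R$;
\item[\rm(c)] a warped product $B\times_hF$, with $\dim B\geq2$, $h^{-2}g_B$ flat, $F$ Ricci-flat and $f$ a function on $B$.
\end{enumerate}
\end{theorem}

Case (c) cannot be omitted, by Example \ref{ex}. In (a) and (c) we do not parametrize all the ways of joining the local pieces. For compact manifolds no hypothesis on the radial Weyl curvature is needed.

\begin{theorem}\label{thmD}
Let $(M^n,g,f,\lambda)$ be a compact gradient almost Ricci soliton with harmonic Weyl tensor and $f$ nonconstant. Then $W(\nabla f,\cdot,\cdot,\cdot)\equiv0$, and either $M$ is locally conformally flat, or it is covered by $\R\times_hN^{n-1}$ with $h$ periodic and $N$ Einstein of negative scalar curvature. In particular, $M$ is locally conformally flat if its scalar curvature is nonnegative, and it is conformally covered by the round sphere if $\pi_1(M)$ is finite.
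\end{theorem}

The article is arranged as follows. Section \ref{prelim} collects the local facts we need. Theorem \ref{thmA} is proved in Section \ref{local}. In Section \ref{complete} we study the ends of the solutions of \eqref{ode} and prove Theorem \ref{thmB}. Section \ref{radial} contains the proofs of Theorems \ref{thmC} and \ref{thmD}, where an Einstein metric in dimension $n+1$ makes up for the lack of analyticity. The Appendix proves the bound on the number of fibers.

\section{Preliminaries}\label{prelim}

We write $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and identify symmetric tensors with endomorphisms. With $R$ the scalar curvature, the Schouten tensor is $P=\frac1{n-2}\big(\Ric-\frac{R}{2(n-1)}g\big)$. The Cotton tensor $(\nabla_XP)Y-(\nabla_YP)X$ is trace-free, and it vanishes exactly when $W$ is harmonic \cite{besse}.

Let $\cR=\{\nabla f\neq0\}$ and let $\cE$ be the interior of its complement. Then $\cR\cup\cE$ is dense, and $g$ is Einstein on each component of $\cE$. On $\cR$ put $E=\nabla f/|\nabla f|$. A \emph{regular level} is a connected component $\Sigma$ of a set $\cR\cap f^{-1}(c)$. Its shape operator is $S=\nabla E|_{T\Sigma}$, and $H=\operatorname{tr}S$. The following facts are known \cite{kim1,kim2,li,bhs}; we recall the argument.

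\begin{lemma}\label{basic}
Suppose that \eqref{fund} holds and $W$ is harmonic, and put $\varphi=\frac R{2(n-1)}-\lambda$. Near a point of $\cR$ we have $E=\nabla s$, and $f$, $\lambda$, $R$ and the eigenvalues $\xi_i$ of $S$ are functions of $s$. For some function $q(s)$,
\begin{gather}
\Rm(X,Y)E=q\big(\langle X,E\rangle Y-\langle Y,E\rangle X\big),\qquad \varphi'=-qf',\qquad \lambda=f''-(n-1)q,\label{rad}\\
\Ric_\Sigma=(\lambda+q)\,\mathrm{Id}+(H-f')S-S^2.\label{gauss}
\end{gather}
The tensor $S$ is Codazzi on each level. If $g_0$ is the metric of one level and $D_i$ are the eigendistributions of $S$ on it, then $g=ds^2+\sum h_i(s)^2g_0|_{D_i}$, where $h_i''=qh_i$ and $\xi_i=h_i'/h_i$. Finally, $W(\nabla f,\cdot,\cdot,\cdot)$ vanishes at a point of $\cR$ if and only if $S$ is a multiple of the identity there.
\end{lemma}

\begin{proof}
Since $(n-2)P=-\nabla^2f-\varphi g$, harmonicity of $W$ amounts to
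\begin{equation}\label{cot}
\Rm(X,Y)\nabla f+X(\varphi)Y-Y(\varphi)X=0 .
\end{equation}
Pairing with $\nabla f$ gives $d\varphi\wedge df=0$. So $d\varphi=-q\,df$ on $\cR$, with $q$ locally a function of $f$. This yields the first formula in \eqref{rad}, and $\Ric(E)=-(n-1)qE$. By \eqref{fund}, $|\nabla f|$ is constant on each regular level, so $E=\nabla s$ and the rest of \eqref{rad} follows. Hence $\lambda$ and $R$ depend only on $s$, and so does $H$, because $R+f''+Hf'=n\lambda$.

The Riccati equation is $\nabla_ES+S^2=q\,\mathrm{Id}$. It gives $(\operatorname{tr}S^j)'=j(q\operatorname{tr}S^{j-1}-\operatorname{tr}S^{j+1})$, so by induction all $\operatorname{tr}S^j$, and thus all $\xi_i$, depend only on $s$. The form of $g$ follows from the Jacobi equation, and the assertions on $S$ and $\Ric_\Sigma$ are the Codazzi and Gauss equations. Lastly, for $X,Y\perp E$, \eqref{rad} and the vanishing of the traces of $W$ give $W(X,Y)E=0$ and $W(X,E)E=\frac{f'}{n-2}\big(SX-\frac H{n-1}X\big)$.
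\end{proof}

Since $|\nabla f|$ is constant on a regular level, every regular level is closed in $M$.

\begin{proposition}[cf.\ {\cite[Theorem 1.2]{bhs}}]\label{two}
In the situation of Lemma \ref{basic}, $S$ has at most two distinct eigenvalues and is parallel on each regular level. Thus, near a point of $\cR$, the metric is a multiply warped product over an interval with at most two fibers, each of which is Einstein or one-dimensional.
\end{proposition}

For the proof, \cite{bhs} refers to the method of \cite{bhs2}. The current version of that paper obtains the product structure from a local decomposability hypothesis, or from Kim's theorem for constant $\lambda$. We therefore give a full proof in the Appendix.

If $\Ric_N=\mu g_N$, every metric $ds^2+h(s)^2g_N$ has harmonic Weyl tensor. A function $f(s)$ then solves \eqref{fund}, for some $\lambda$, if and only if
\begin{equation}\label{one}
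\Big(\frac{f'}h\Big)'=\frac{\mu+(n-2)(hh''-h'^2)}{h^3};
\end{equation}
see \cite[Section 4.1]{bhs}.

\section{Harmonic Weyl tensor: three eigenvalues}\label{local}

\subsection{Reduction to one equation}

Near a point where $W(\nabla f,\cdot,\cdot,\cdot)\neq0$ there are exactly two fibers. Scale their metrics as in the Introduction. The Wronskian of $h_1$ and $h_2$ is a nonzero constant. After ordering the fibers and multiplying $g$ by a constant, we have
\begin{equation}\label{dw}
g=ds^2+h_1^2g_1+h_2^2g_2,\qquad h_i''=qh_i,\qquad h_1'h_2-h_1h_2'=1 .
\end{equation}
Put
\[
a=\frac{h_1'}{h_1},\quad b=\frac{h_2'}{h_2},\quad e=q-ab,\quad
A_1=p_1\Big(a-k_1\frac{h_2}{h_1}\Big),\quad A_2=p_2\Big(b+k_2\frac{h_1}{h_2}\Big).
\]
Then $a-b=1/(h_1h_2)>0$, and differentiation gives
\begin{equation}\label{der}
\begin{aligned}
a'&=e-a(a-b),& A_1'&=p_1e-(a-b)A_1,\\
b'&=e+b(a-b),\qquad& A_2'&=p_2e+(a-b)A_2 .
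\end{aligned}
\end{equation}

\begin{proposition}\label{red}
For a metric \eqref{dw}, functions $f(s)$ and $\lambda(s)$ satisfy \eqref{fund} if and only if
\begin{equation}\label{sys}
f'=A_1+A_2,\qquad e=-aA_1-bA_2,\qquad \lambda=aA_2+bA_1-q-(n-2)ab .
\end{equation}
In that case $W$ is harmonic. In the variables $t=h_1^2/h_2^2$ and $w=1/h_2^2$, equations \eqref{dw} and \eqref{sys} are equivalent to \eqref{ode} and \eqref{model}.
\end{proposition}

\begin{proof}
The three components of \eqref{fund} are $\lambda=f''-(n-1)q$ and
\[
\lambda=\frac{p_1k_1}{h_1^2}+af'-q-p_1a^2-r_2ab,\qquad
\lambda=\frac{p_2k_2}{h_2^2}+bf'-q-p_2b^2-r_1ab .
\]
Since $p_1k_1/h_1^2=(p_1a-A_1)(a-b)$ and $p_2k_2/h_2^2=(A_2-p_2b)(a-b)$, the last two read
\[
\lambda+q+(n-2)ab=af'-(a-b)A_1=bf'+(a-b)A_2 .
\]
These are equivalent to the formulas for $f'$ and $\lambda$ in \eqref{sys}. Then \eqref{der} gives
\begin{equation}\label{f2}
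f''=(n-3)e+(a-b)(A_2-A_1),
\end{equation}
and $\lambda=f''-(n-1)q$ becomes $e=-aA_1-bA_2$.

Any metric \eqref{dw} satisfies the first formula in \eqref{rad}. So the left side of \eqref{cot}, which is a multiple of the Cotton tensor, equals $\vartheta(X)Y-\vartheta(Y)X$ with $\vartheta=d\varphi+q\,df$. Being trace-free, it vanishes. The last assertion follows by substituting
\[
t'=2\sqrt t\,w,\quad u=\frac{h_1'}{h_2},\quad v=-\frac{h_2'}{h_1},\quad a=\frac u{\sqrt t},\quad b=-\sqrt t\,v,\quad e=-2tw\ddot w,
\]
together with $A_1=p_1(u-k_1)/\sqrt t$ and $A_2=-\sqrt t\,p_2(v-k_2)$.
\end{proof}

\begin{remark}\label{sym}
Reversing $s$ and exchanging the fibers replaces $w(t)$ by $tw(1/t)$. This symmetry exchanges $u$ with $v$ and preserves the sign of $\ddot w$. Note also that an affine function $u_0+v_0t$ solves \eqref{ode} if and only if $\phi(u_0)=\psi(v_0)=0$.
\end{remark}

\subsection{Counting the eigenvalues}

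\begin{lemma}\label{simple}
If \eqref{sys} holds and $f'=f''=0$ at some point, then $f$ is constant and $w$ is affine.
\end{lemma}

\begin{proof}
Where $f'=0$ we have $A_2=-A_1$, and \eqref{f2} gives $f''=-(n-1)(a-b)A_1$. So $A_1=A_2=0$ at the given point. By \eqref{der} and \eqref{sys}, $(A_1,A_2)$ solves a homogeneous linear system. Hence $A_1$, $A_2$ and $e$ vanish identically.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmA}}]
The first assertion is in Proposition \ref{red}. Let $w$ be nonaffine. The Ricci eigenvalues are $\lambda-f''$, $\lambda-af'$ and $\lambda-bf'$. They are analytic in $t$, and $f'\not\equiv0$ by Lemma \ref{simple}. By Remark \ref{sym} it is enough to exclude $f''\equiv af'$.

Assume this identity, and work on an interval where $e\neq0$. From \eqref{sys} and \eqref{f2} we have $f''-af'=(n-2)e-(a-b)A_1$ and $e=-(a-b)A_1-bf'$. With $y=f'/(n-1)$, it follows that
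\[
(n-2)e=(a-b)A_1,\qquad e=-by,\qquad y'=ay .
\]
In particular $b,y\neq0$. Put $\theta=p_1/(n-2)\in[0,1)$. By \eqref{der}, the logarithmic derivatives of the first two identities are $e'/e=-2a+\theta(a-b)$ and $e'/e=2a-b-y$. Hence $y=(4-\theta)a-(1-\theta)b$. Inserting this in $y'=ay$ and using \eqref{der} again, we get
\[
(4-\theta)\,a(a+b)=2(1-\theta)\,b^2 .
\]
So $a/b$ is constant, and $y$ is a constant multiple of $a-b$. Then $y'=-(a+b)y$, which forces $b=-2a$. Now the two sides of the last display have opposite signs, a contradiction.

For the converse, let $\Ric$ have more than two eigenvalues at $x$. By Proposition \ref{two} and density, it has at most three everywhere. So it has exactly three near $x$, with smooth eigendistributions, and $x$ is a limit of points of $\cR$. At those points $E$ spans one of the eigendistributions, so $S$ is bounded near $x$. The other two Ricci eigenvalues differ by $|\nabla f|\,|\xi_1-\xi_2|$, and therefore $\nabla f(x)\neq0$. Proposition \ref{red} now gives \eqref{model} near $x$.

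If $w$ were affine, Remark \ref{sym} would give $aA_1=bA_2=e=0$. As $f'\neq0$, we may assume by symmetry that $A_2\neq0$. Then $b=0$, $a>0$ and $A_1=0$, so $f''=af'$ by \eqref{f2}. This leaves only two eigenvalues. Hence $w$ is not affine.
\end{proof}

\section{Complete solitons with two fibers}\label{complete}

\subsection{The ends of a solution}

Let $w>0$ solve \eqref{ode} on a maximal interval $(t_-,t_+)\subset(0,\infty)$. We call an end of this interval \emph{infinite} if the arc length $\int dt/(2\sqrt t\,w)$ diverges there, and \emph{finite} otherwise. If $w$ is not affine, then
\begin{equation}\label{infl}
\ddot w(t)=0\quad\Longrightarrow\quad tw\,\dddot w=\psi(v)=-\frac{\phi(u)}{t^2}\neq0\quad\text{at }t .
\end{equation}
The equalities follow by differentiating \eqref{ode} and using $\dot u=-t\ddot w$. If their common value were zero, the tangent line would be a solution with the same initial data as $w$.

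\begin{lemma}\label{ends}
Let $w$ be nonaffine and $t_0\in(t_-,t_+)$. The end $t_+$ is infinite in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $v<0$ on $(t_0,t_+)$;
\item[\rm(ii)] $k_1=1$, $v(t_0)=0$ and $w(t_0)<1$;
\item[\rm(iii)] $k_2=1$, $0<v(t_0)<1$ and $\ddot w(t_0)\leq0$.
\end{enumerate}
If $k_1\leq0$ in {\rm(iii)}, then $t_+=\infty$, and $v>0>\ddot w$ on $(t_0,\infty)$.
\end{lemma}

\begin{proof}
(i) Here $w$ is bounded, which settles the case $t_+=\infty$. If $t_+<\infty$, the right side of \eqref{ode} is $(n-3)v^2+O(1+|v|)$. Thus $v$ increases whenever it is very negative, and so it is bounded. By maximality $w\to0$ at $t_+$. Hence $w\leq C(t_+-t)$, and the end is infinite.

(ii) At a zero of $v$ where $w<1$ we have $2w\dot v=\phi(w)/t^2<0$. So $v$ becomes negative after $t_0$ and cannot vanish again, and (i) applies.

(iii) Since $\psi<0$ on $(0,1)$, \eqref{infl} shows that $\ddot w<0$ after $t_0$ for as long as $v>0$. Suppose that $v$ has a first zero $t_1>t_0$. As $\psi(0)=0$, \eqref{infl} gives $\ddot w(t_1)<0$, that is, $\phi(w(t_1))<0$. Then $k_1=1$ and $w(t_1)<1$, and (ii) applies.

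Otherwise $0<v\leq v(t_0)$ on $[t_0,t_+)$, so $t_+=\infty$ and $v$ decreases to some $v_\infty\in[0,1)$. Then $w/t\to v_\infty$ and $u/t\to0$, so $2w\ddot w\to\psi(v_\infty)$. Since $w=O(t)$ and $\ddot w$ is integrable, $v_\infty=0$. Next, $u(t_0)\leq u\leq w$ and $w\geq w(t_0)$, so $\phi(u)/w^2$ is bounded. Also $\psi(v)\leq-2\delta v$ for some $\delta>0$. The positive function $z=tv/w$ therefore satisfies
\[
t\dot z=z-z^2+\frac{\phi(u)+t^2\psi(v)}{2w^2}\leq C-\delta\,\frac tw\,z .
\]
As $t/w\to\infty$, we get $z\to0$. Thus $w=O(\sqrt t)$, and the end is infinite.
\end{proof}

We next consider the solutions for which $N_1$ collapses smoothly.

\begin{lemma}\label{closing}
Let $N_1$ be the unit sphere, so that $\phi(u)=p_1u(u-1)$. For each $c\in\R$ there is a unique solution $w$, smooth up to $t=0$, with $w(0)=1$ and $\dot w(0)=c$. With $t=|x|^2$, the soliton \eqref{model} extends smoothly across $\{0\}\times N_2\subset\R^{r_1+1}\times N_2$. Its potential is constant if and only if $r_2=1$ or $c=k_2$. In the other cases:
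\begin{enumerate}
\item[\rm(i)] if $c\leq\max\{0,k_2\}$, the end $t_+$ is infinite;
\item[\rm(ii)] if $c>\max\{0,k_2\}$, the end $t_+$ is finite and $v\geq c$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth solution $u=1+t^2\eta$ with $\eta$ smooth, and $w=u+tv$. The problem is equivalent to
\[
t\dot v=tG,\qquad t\dot\eta=-2\eta-G,\qquad G=\frac{p_1u\eta+\psi(v)}{2w},
\]
with $v(0)=c$ and, necessarily, $\eta(0)=-\psi(c)/(4+p_1)$. The right sides vanish at the initial point, and their Jacobian $J$ in $(v,\eta)$ has eigenvalues $0$ and $-2-p_1/2$ there. Neither is a positive integer, so the Briot--Bouquet theorem \cite[Chapter 4]{iksy} provides an analytic solution. The difference $d$ of two smooth solutions satisfies $t\dot d=(J+O(t))d$ and $d(0)=0$. In an eigenbasis of $J$ this gives $\frac{d}{dt}|d|^2\leq C|d|^2$, so $d=0$.

The functions $f_w$ and $\lambda_w$ are smooth in $t$ up to $0$, and
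\[
g_w=\frac{|dx|^2+g_2}{w}+\frac{1-w}{tw^2}\langle x,dx\rangle^2
\]
is smooth. If $\psi(c)=0$, then $w=1+ct$. In that case $f_w$ is constant when $r_2=1$ or $c=k_2$. Otherwise $c=0$, the function $f_w$ is nonconstant and the end is infinite.

Let now $\psi(c)\neq0$, with sign $\epsilon$. Then $\ddot w(0)=2\psi(c)/(4+p_1)$, so $w$ is nonaffine and $f_w$ is nonconstant. We claim that $\ddot w$ and $\psi(v)$ keep the sign $\epsilon$. If not, let $t_1$ be the first zero of their product. If $\ddot w(t_1)=0$, then \eqref{infl} gives $\epsilon\dddot w(t_1)>0$, which is impossible. So $\psi(v(t_1))=0$ and $\epsilon\phi(u(t_1))>0$. If $\epsilon=-1$, then $u$ increases on $[0,t_1]$, so $\phi(u(t_1))\geq0$, a contradiction. If $\epsilon=1$, then $v$ increases to $v(t_1)=\min\{0,k_2\}$ while $u$ decreases. Hence $0<w(t_1)\leq u(t_1)<1$ and $\phi(u(t_1))\leq0$, again a contradiction.

Thus $v$ stays in the component of $\R\setminus\{0,k_2\}$ containing $c$. Lemma \ref{ends}(i) applies if $c<0$, and Lemma \ref{ends}(iii) applies if $0<c<k_2$. If $c>\max\{0,k_2\}$, then $w$ is convex, so $v\geq c$ and $w\geq1+ct$, and the end is finite.
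\end{proof}

The next lemma accounts for type (IV).

\begin{lemma}\label{border}
Let $k_1\leq0$, $k_2=1$ and $0<c\leq1$. A solution near $t=0$ with
\begin{equation}\label{bc}
\ddot w<0,\qquad w(0^+)=0,\qquad \dot w(0^+)=c
\end{equation}
exists if and only if either $k_1=-1$ and $c<1$, or $k_1=0$ and $c=1$. It is unique in the first case, and unique up to $w(t)\mapsto w(\gamma t)/\gamma$ in the second.
\end{lemma}

\begin{proof}
Put $x=1/t$ and $z=w/t$. Then $z_x=u$, $z-xz_x=v$ and
\begin{equation}\label{mirror}
2zz_{xx}=\phi(z_x)+x^{-2}\psi(z-xz_x).
\end{equation}
Condition \eqref{bc} says that $z_{xx}<0<z_x$ for large $x$, with $z\to c$ and $xz_x\to0$.

Let $k_1=0$. With $\tau=\log x$ and $\zeta=xz_x$, equation \eqref{mirror} is the autonomous system
\[
z_\tau=\zeta,\qquad \zeta_\tau=\zeta+\frac{p_1\zeta^2+\psi(z-\zeta)}{2z}.
\]
The limit $(c,0)$ must be an equilibrium, so $c=1$. This equilibrium is a saddle with eigenvalues $1$ and $-p_2/2$, and exactly one branch of its stable curve has $\zeta>0$. Along that branch $x^2z_{xx}=\zeta_\tau-\zeta\sim-(1+p_2/2)\zeta<0$. This proves existence, and uniqueness up to translation in $\tau$.

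Let $k_1=-1$. Consider two solutions $z_1,z_2$ of \eqref{mirror} with $z_x\geq0$, $z\to c$ and $xz_x\to0$. By the mean value theorem, $d=z_1-z_2$ satisfies $d_{xx}=\alpha d_x+\beta d$ for large $x$. Here $\alpha\to p_1/(2c)$, so $\alpha\geq\delta>0$, and $|\beta|\leq C(x^{-2}+z_{1,x}+z_{2,x})$ is integrable. Since $d$ and $d_x$ tend to $0$,
\[
|d_x(x)|\leq\int_x^\infty \exp(-\delta(y-x))\,|\beta d|(y)\,dy,\qquad\text{and so}\qquad |d(x)|\leq\frac1\delta\int_x^\infty|\beta d| .
\]
Hence $d=0$ for large $x$. This proves uniqueness. Comparison with $z\equiv1$ excludes $c=1$.

For existence when $c<1$, let $w_j$ be the solution with $u(1/j)=0$ and $v(1/j)=c$. By Lemma \ref{ends}, on $[1/j,\infty)$ it is concave, with $0<v\leq c$ and hence $u\geq0$. Thus $p_1u\leq\phi(u)\leq-t^2\psi(v)\leq p_2t^2$. Since the derivative of $w_j/t$ is $-u/t^2$, we obtain
\[
0\leq u\leq Ct^2,\qquad c-Ct\leq w_j/t\leq c,\qquad C=p_2/p_1 .
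\]
A subsequence converges in $C^2_{\rm loc}(0,c/C)$ to a concave solution $w$ with the same bounds. So $w(0^+)=0$ and $\dot w(0^+)=c$. It is nonaffine because $\psi(c)\neq0$, and then $\ddot w<0$ by \eqref{infl}.
\end{proof}

\begin{proposition}\label{twoends}
Up to the symmetry of Remark \ref{sym}, the maximal solutions with two infinite ends and nonconstant $f_w$ are exactly those of types {\rm(II)}, {\rm(III)} and {\rm(IV)}.
\end{proposition}

\begin{proof}
A solution of one of these types has a point where $0<v<1$ and $\ddot w<0$. So it is nonaffine, $f_w$ is nonconstant, and $t_+$ is infinite by Lemma \ref{ends}(iii). The end $t_-$ is infinite by the symmetric version of Lemma \ref{ends}(iii) in type (II), by that of Lemma \ref{ends}(ii) in type (III), and because $w\leq t$ near $0$ in type (IV).

Conversely, let both ends be infinite. Since $\int_0^\infty dt/(\sqrt t(1+t))<\infty$, the function $w/(1+t)$ has lower limit $0$ at both ends. So it has a local maximum $c>0$ at some $t_0$, where $u=v=c$ and $\ddot w\leq0$. If $\phi(c)=\psi(c)=0$, then $w=c(1+t)$ and $f_w$ is constant. Otherwise one of $\phi(c)$, $\psi(c)$ is negative, and by symmetry we may take $\psi(c)<0$. Then $k_2=1$, $c<1$ and $w$ is nonaffine. If $k_1=1$, we have type (II).

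Let $k_1\leq0$, and let $(t_1,t_0]$ be the largest interval ending at $t_0$ on which $u>0$. There $\phi(u)\geq0$, so by \eqref{infl} we have $\dddot w<0$ at every zero of $\ddot w$. Suppose that $t_2$ is such a zero. It is then the only one, $v(t_2)\geq c$, and $\ddot w>0$ on $(t_1,t_2)$. On this interval $u\geq u(t_2)$, so $t_1=t_-$. By convexity $w\geq u(t_2)+tv(t_2)\geq u(t_2)>0$ there, so the end $t_-$ is finite, a contradiction.

Hence $\ddot w<0$ on $(t_1,t_0]$. It follows that $\psi(v)<0$ and $c\leq v<1$ on this interval. If $t_1>t_-$, then $u(t_1)=0$ and $0<v(t_1)\leq1$. Moreover $v(t_1)\neq1$ since $w$ is nonaffine, and we have type (III). If $t_1=t_-$, then $w>ct$ and $v$ is bounded, so $t_-=0$ by maximality. As this end is infinite and $w$ is monotone, $w(0^+)=0$. Thus \eqref{bc} holds with a slope in $(0,1]$, and Lemma \ref{border} gives type (IV).
\end{proof}

\subsection{From the local model to the manifold}

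\begin{proof}[{\bf Proof of Theorem \ref{thmB}}]
The converse part follows from Lemmas \ref{basic}, \ref{closing} and \ref{border} and Proposition \ref{twoends}.

Let $M$ be complete, and let $\Sigma$ be the regular level through a point where $W(\nabla f,\cdot,\cdot,\cdot)\neq0$. It is complete, and $S$ is parallel on it with two eigenvalues. By de Rham's theorem its universal cover is a product $N_1\times N_2$, whose factors are Einstein or one-dimensional by \eqref{gauss}. Normalize as in \eqref{dw}. The equations $h_i''=(ab-aA_1-bA_2)h_i$ form a regular system while $h_1,h_2>0$. Let $(h_1,h_2)$ be its maximal positive solution with the initial data given by $\Sigma$, defined on $I=(s_-,s_+)\ni0$. Let $(g_w,f_w)$ be the corresponding model, with $f_w(0)=f|_\Sigma$. Define
\[
\Psi:\R\times N_1\times N_2\to M,\qquad \Psi(s,z)=\exp_z(sE).
\]

\emph{Step 1: $\Psi^*g=g_w$ and $f\circ\Psi=f_w$ on $I\times N_1\times N_2$.} Fix a connected, relatively compact open set $V\subset N_1\times N_2$. By Proposition \ref{red}, the identities hold over $V$ for small $|s|$. Suppose that they hold on $[0,s_1)\times V$, with $0<s_1<s_+$. By continuity and compactness, $\Psi$ is a local diffeomorphism on $U=(s_1-\epsilon,s_1+\epsilon)\times V$ for some $\epsilon>0$. We pull $g$ and $f$ back to $U$.

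By Lemma \ref{simple}, $f_w'(s_1)\neq0$ or $f_w''(s_1)\neq0$. After decreasing $\epsilon$, we can write $f-f_w(s_1)=\varrho$ in the first case, and otherwise $f-f_w(s_1)=\pm\varrho^2$, where $\varrho$ is smooth, vanishes on $\{s=s_1\}$, and has $\partial_s\varrho\neq0$. The smooth field $\nabla\varrho/|\nabla\varrho|$ equals $\pm E$ for $s\neq s_1$, so it is geodesic on $U$. It is normal to $\{s=s_1\}$, and therefore equals $\pm\partial_s$. Thus $f$ depends only on $s$ in $U$.

By continuity, the first formula in \eqref{rad} holds on all of $U$, with $\partial_s$ in place of $E$. The Jacobi equation shows that $g$ has the form \eqref{dw} on $U$. Proposition \ref{red} and uniqueness for the system now extend the identities beyond $s_1$. Negative $s$ is treated in the same way.

\emph{Step 2: finite ends.} Suppose that $s_-$ is finite, and translate $s$ so that $s_-=0$. Along a geodesic $s\mapsto\Psi(s,z)$, the function $q=-\Ric(\partial_s,\partial_s)/(n-1)$ is smooth up to $0$. Hence so are $h_1$ and $h_2$, and by maximality one of them vanishes at $0$. The Wronskian being $1$, we must have $h_1(0)=0$ and $h_1'(0)h_2(0)=1$.

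Therefore $\Psi(0,z_1,z_2)=\iota(z_2)$ for an immersion $\iota:N_2\to M$, and $\nu=\partial_s\Psi(0,z_1,z_2)$ is a unit normal of $\iota$. For fixed $z_2$, the map $z_1\mapsto\nu$ takes values in the unit normal sphere $S^{r_1}$. Its differential is the initial derivative of the Jacobi fields $d\Psi(X)$, $X\in TN_1$, so it pulls the round metric back to $h_1'(0)^2g_1$. It is thus a covering. If $r_1\geq2$, it follows that $k_1=1$ and $h_1'(0)=1$. If $r_1=1$, we arrange $h_1'(0)=1$ by rescaling $g_1$ and $g$, and we replace $N_1=\R$ by the unit circle.

Now $N_1$ is the unit sphere, $h_2(0)=1$, and $\nu=L(z_2)z_1$, where $L(z_2)$ is a linear isometry of $\R^{r_1+1}$ onto the normal space depending smoothly on $z_2$. So $\Psi$ induces the smooth map
\[
\bar\Psi:\R^{r_1+1}\times N_2\to M,\qquad \bar\Psi(y,z_2)=\exp_{\iota(z_2)}(L(z_2)y),
\]
which is a local diffeomorphism along $y=0$. The metric $\bar\Psi^*g$ is smooth and has the form \eqref{dw} with $s=|y|$. Hence $(h_1/s)^2$ and $h_2^2$ are smooth even functions of $s$, that is, smooth functions of $s^2$. Consequently $w$ is smooth in $t$ up to $0$, with $w(0)=1$.

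\emph{Step 3: conclusion.} If $I=\R$, then $w$ is of type (II), (III) or (IV) by Proposition \ref{twoends}. The map $\Psi$ is a local isometry from a complete manifold, and so it is a covering.

Otherwise we may assume by symmetry that $s_-$ is finite. By Step 2, $w$ is one of the solutions of Lemma \ref{closing}, with $r_2\geq2$ and $c\neq k_2$. Suppose that $c>\max\{0,k_2\}$. Then $s_+$ is finite too. Step 2, applied to that end, gives $k_2=1$, $h_2'(s_+)=-1$ and $h_1(s_+)=1$. So $v=-h_2'/h_1\to1$, contradicting $v\geq c>1$. Hence $w$ is of type (I), and $\bar\Psi$ is a Riemannian covering.
\end{proof}

\section{Zero radial Weyl curvature and compact solitons}\label{radial}

In the first two subsections, $M$ is a complete, simply connected soliton as in Theorem \ref{thmC}, and $W\not\equiv0$. By Lemma \ref{basic}, $P$ is a multiple of the identity on $E^\perp$ at each point of $\cR$.

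\subsection{Extending local Einstein scales}

We use the tractor connection of \cite{beg}. It acts on $\mathbb T=\R\oplus TM\oplus\R$ by
\[
D_X(\sigma,Z,\rho)=\big(X\sigma-\langle X,Z\rangle,\ \nabla_XZ+\sigma PX+\rho X,\ X\rho-\langle PX,Z\rangle\big),
\]
and preserves the Lorentzian form $2\sigma\rho+|Z|^2$. As the Cotton tensor vanishes, its curvature sends $(\sigma,Z,\rho)$ to $(0,W(X,Y)Z,0)$. Parallel sections correspond to functions $\sigma$ for which $\nabla^2\sigma+\sigma P$ is a multiple of $g$. We call such a function an \emph{Einstein scale}, and write $\|\sigma\|^2$ for the square of its parallel section. Where $\sigma\neq0$, the metric $\sigma^{-2}g$ is Einstein with scalar curvature $-n(n-1)\|\sigma\|^2$. The Einstein scales of $\Omega^2g$ are the functions $\Omega\sigma$, with the same squares. Let $\cV$ be the space of Einstein scales defined on all of $M$.

\begin{lemma}\label{ext}
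Every Einstein scale on a connected open subset of $M$ extends uniquely to an element of $\cV$.
\end{lemma}

\begin{proof}
Let $M_+=\{(x,r)\in M\times(0,1):r^2|P_x|<2\}$, which is connected and simply connected. Pull $(\mathbb T,D)$ back to $M_+$. The section $\Theta=(-r/2,0,1/r)$ has square $-1$. With $L=\mathrm{Id}-r^2P/2$,
\[
D_X\Theta=(0,LX/r,0),\qquad D_{\partial_r}\Theta=(-1/2,0,-1/r^2).
\]
So $D\Theta$ identifies $TM_+$ with $\Theta^\perp$, and induces the metric $g_+=r^{-2}(dr^2+g(L\cdot,L\cdot))$. This is the expression used in \cite[Chapter 7]{fg} for Einstein and for conformally flat metrics $g$.

The curvature $\Rm^D$ of $D$ annihilates $\Theta$, so the metric connection induced on $\Theta^\perp$ is torsion-free. It is thus the Levi-Civita connection $\nabla^+$ of $g_+$, and
\begin{equation}\label{Dplus}
D_X(\alpha\Theta+Z)=\big(X\alpha+g_+(X,Z)\big)\Theta+\nabla^+_XZ+\alpha X\qquad(X,Z\in TM_+).
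\end{equation}
Hence $\Rm^D(X,Y)Z=\Rm^+(X,Y)Z+g_+(Y,Z)X-g_+(X,Z)Y$. Taking the trace in $X$, we see that $\Ric^++ng_+$ annihilates $\partial_r$, and that
\[
(\Ric^++ng_+)(Y,Z)=\operatorname{tr}\big(X\mapsto L^{-1}W(X,Y)LZ\big)\qquad(Y,Z\in TM).
\]
Over $\cE$, the operator $L$ is scalar. Over $\cR$, the tensor $W$ takes values in $E^\perp$, where $L$ is scalar. In both cases the trace vanishes, because $W$ is trace-free. By density $g_+$ is Einstein, and so it is real analytic in harmonic coordinates \cite[Theorem 5.26]{besse}.

By \eqref{Dplus}, $D$ is then isomorphic to an analytic connection on $\R\oplus TM_+$. For an analytic connection over a simply connected manifold, the holonomy group equals the local holonomy group at each point \cite[Theorem II.10.8]{kn}. So local parallel sections extend to $M_+$. Parallel sections of the pulled back bundle do not depend on $r$, which proves the lemma.
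\end{proof}

Near a point of a regular level $\Sigma$, write $g=ds^2+h^2g_\Sigma=h^2(d\tau^2+g_\Sigma)$, with $\Ric_\Sigma=(n-2)kg_\Sigma$. The Schouten tensor of $d\tau^2+g_\Sigma$ is $\frac k2(g_\Sigma-d\tau^2)$. It follows that the local Einstein scales of $g$ are the functions
\begin{equation}\label{scales}
\sigma=h\,\big(\alpha(\tau)+\beta\big),\qquad \alpha_{\tau\tau}-k\alpha=c,\qquad \nabla_\Sigma^2\beta=(c-k\beta)g_\Sigma,
\end{equation}
where $\beta$ is a function on $\Sigma$ and $c$ is a constant. By Lemma \ref{ext},
\[
\Pi_\Sigma=\{\sigma\in\cV:\sigma|_\Sigma\text{ is constant}\}
\]
has dimension two, and its elements depend only on $s$ near $\Sigma$. Also, $\Sigma$ does not have constant curvature. Otherwise $g$ would be conformally flat near $\Sigma$, so $\dim\cV=n+2$, and $D$ would be flat, giving $W\equiv0$.

By density, $P_x$ has an eigenvalue $\varpi(x)$ of multiplicity at least $n-1$ at every $x\in M$, and $\varpi$ is continuous. We claim that some $\kappa_x\in\cV$ has parallel section equal to $(1,0,-\varpi(x))$ at $x$. For $x\in\cE$, take the extension of the local Einstein scale $1$. For $x$ in a regular level $\Sigma$, take the element of $\Pi_\Sigma$ with value $1$ and zero gradient at $x$. The claim follows for all $x$ by continuity. The map $\kappa:M\to\cV$ is continuous, locally constant on $\cE$, and locally a function of $s$ on $\cR$.

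\subsection{The global structure}

We need Tashiro's theorem \cite{tashiro}. Let $\beta$ be a nonconstant function on a complete manifold, with Hessian a multiple of the metric. Then either the manifold is locally conformally flat, or it is a warped product $\R\times_\eta N$, where $\beta$ is a function on $\R$ and $\eta=\beta'>0$.

\begin{lemma}\label{same}
If $\Pi_\Sigma$ is the same plane $\Pi$ for all regular levels $\Sigma$, then $M$ is as in case {\rm(b)} of Theorem \ref{thmC}.
\end{lemma}

\begin{proof}
The map $\kappa$ takes values in $\Pi$ on $\overline\cR$. Each component of $\cE$ has a boundary point in $\overline\cR$, so this holds on all of $M$. For a basis $\sigma_1,\sigma_2$ of $\Pi$, put $K=\sigma_1\nabla\sigma_2-\sigma_2\nabla\sigma_1$. A change of basis multiplies $K$ by a constant. On $\cR$, \eqref{scales} shows that $K$ is locally a nonzero constant multiple of $h\partial_s$. On a component of $\cE$ we may take $\sigma_1=1$, and then $K=\nabla\sigma_2$. In both cases $\nabla K$ is a multiple of the identity, and so it is one everywhere. Thus $K$ is a gradient to which Tashiro's theorem applies, and $M=\R\times_hN$ with $K$ tangent to $\R$. Since $\nabla f$ is proportional to $K$, the function $f$ is defined on $\R$. Some slice is a regular level, so $N$ is Einstein.
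\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmC}}]
We pass to the universal cover and assume $W\not\equiv0$. If $\dim\cV=2$, Lemma \ref{same} applies. Let $\dim\cV=m+1\geq3$.

\emph{The form $\|\cdot\|^2$ is positive semidefinite on $\cV$.} Fix a regular level $\Sigma$. By density it suffices to consider $\sigma\notin\Pi_\Sigma$. Then $\beta$ in \eqref{scales} is a nonconstant function on the complete Einstein manifold $\Sigma$, whose curvature is not constant. By Tashiro's theorem, $\beta$ is a function on $\R$ with $\beta'>0$ and $\beta''=c-k\beta$. This forces $k\leq0$, and $c=0$ if $k=0$. If $k<0$, we make $c=0$ by moving a constant from $\beta$ to $\alpha$. Then
\[
\|\sigma\|^2=(\alpha_\tau^2-k\alpha^2)+(\beta'^2+k\beta^2).
\]
The first bracket is nonnegative. So is the second, since otherwise $\beta$ would be a multiple of a translated hyperbolic cosine and would have a critical point.

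\emph{A totally geodesic foliation.} The kernel of $\sigma\mapsto\nabla\sigma(x)$ on $\cV$ is $\R\kappa_x$, because the plane $\{Z=0\}\subset\mathbb T_x$ is indefinite. So $\cN=\{\nabla\sigma:\sigma\in\cV\}$ is a smooth distribution of rank $m$. It contains $E$ on $\cR$. Hence it is $P$-invariant on $\cR\cup\cE$, and therefore on $M$. Since $\nabla_X\nabla\sigma=-\sigma PX-\rho X$, the distribution $\cN$ is integrable with totally geodesic leaves. These leaves are complete.

\emph{Case 1: the form is positive definite.} Define $\Phi:M\to\cV$ by $\langle\Phi(x),\sigma\rangle=\sigma(x)$. Given $X\in\cN_x$, choose $\sigma\in\cV$ with $\nabla\sigma(x)=X$. Subtracting a multiple of $\kappa_x$, we may assume $\sigma(x)=0$. Then $\|\sigma\|=|X|$ and $\langle d\Phi(X),\sigma\rangle=|X|^2$, so $\|d\Phi(X)\|\geq|X|$. Thus $\Phi$ immerses each leaf as a complete hypersurface of the Euclidean space $\cV$, with normal field $\kappa$. On $\cR\cup\cE$ the rank of $d\kappa$ is at most one, so the metrics induced by $\Phi$ on the leaves are flat there. Their curvature is continuous on $M$, so they are flat everywhere.

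We now argue as in the cylinder theorem of Hartman and Nirenberg \cite{hn}. Fix a leaf $B$; with the induced metric, its universal cover is $\R^m$. The leaf meets every regular level $\Sigma$, because a shortest geodesic from a point of $B$ to $\Sigma$ arrives tangent to $E\in\cN$, and so lies in $B$. Each component of $B\cap\Sigma$ is a closed hypersurface of $B$. The map $\Phi$ sends it locally isometrically into, and hence onto, an affine subspace parallel to $\Pi_\Sigma^\perp$. Its lifts to $\R^m$ are therefore hyperplanes. Hyperplanes arising from different levels are disjoint, hence parallel. Their images are then at finite Hausdorff distance, so they are parallel too. Thus $\Pi_\Sigma$ does not depend on $\Sigma$, and Lemma \ref{same} gives (b).

\emph{Case 2: the form is degenerate.} Its kernel is a line $\R\sigma_0$. If $\sigma_0(x)=0$, then $|\nabla\sigma_0(x)|^2=\|\sigma_0\|^2=0$, so $\sigma_0\in\R\kappa_x$, which is absurd. We may therefore assume $\sigma_0>0$. The metric $\bar g=\sigma_0^{-2}g$ is Ricci-flat. For this metric the parallel section of $\sigma_0$ is $(1,0,0)$. It is orthogonal to all parallel sections, so these have $\rho=0$. In other words, the functions $\sigma/\sigma_0$, $\sigma\in\cV$, have $\bar g$-parallel gradients. These gradients span a subbundle of $\cN$ of rank $m$, that is, $\cN$ itself.

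So $\bar g$ is locally the product of a flat factor tangent to $\cN$ and a Ricci-flat factor. Since $\nabla\sigma_0$ and $\nabla f$ lie in $\cN$, the metric $g$ is locally a warped product as in (c), with $h=\sigma_0$. On a complete, simply connected manifold, two foliations which are locally the base and fiber foliations of a warped product are globally so \cite{hiepko,pr}. This gives (c).
\end{proof}

\begin{example}\label{ex}
Let $F^{n-2}$ be complete, simply connected, Ricci-flat and not flat. The metric $y^{-2}(dx^2+dy^2+g_F)$ on $\{y>0\}\times F$ is complete and Einstein. In polar coordinates $(\varrho,\theta)$ about any point $(x_0,0)$ it equals
\[
\sin^{-2}\theta\,\big(d\theta^2+\varrho^{-2}(d\varrho^2+g_F)\big),
\]
a warped product with Einstein fiber. Perturb the factor $\sin^{-2}\theta$ on a compact subinterval of $(0,\pi/2)$ for $x_0=1$, and on a compact subinterval of $(\pi/2,\pi)$ for $x_0=-1$. Solve \eqref{one} on each side, with $f=0$ on $\{|x|\leq1\}$. We obtain a complete soliton of type {\rm(c)} with $W\not\equiv0$. Its regular levels on the two sides are not equidistant, so it is not of type {\rm(b)}.
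\end{example}

\subsection{The compact case}

\begin{proof}[{\bf Proof of Theorem \ref{thmD}}]
The deck group $\Gamma$ acts cocompactly on the universal cover $\tilde M$, preserving $g$ and $f$. We start with an observation. Suppose that $\tilde M$ is a multiply warped product over $\R$ and $f=f(s)$. Then $\Gamma$ permutes the slices which are regular levels, so it acts on the coordinate $s$ by isometries of $\R$. By cocompactness, some element acts as a translation by $\ell>0$.

Suppose that $W(\nabla f,\cdot,\cdot,\cdot)\not\equiv0$, and apply Theorem \ref{thmB}. In type (I), $\{0\}\times N_2$ is the only component of the critical set of $f$ which is not a hypersurface. The distance from it is then an unbounded $\Gamma$-invariant function, which is impossible. In the other types, the observation shows that the principal curvatures $a>b$ of the slices are periodic, and so is their Ricci curvature $p_2/h_2^2>0$ along $N_2$. Then $t=(a-b)^{-2}h_2^{-4}$ is periodic, although $t'>0$. Hence $W(\nabla f,\cdot,\cdot,\cdot)\equiv0$.

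Assume $W\not\equiv0$. We show that (b) holds also in Case 2 of the previous proof. There $|W_g|_g=h^{-2}|W_{\bar g}|_{\bar g}$, and $|W_{\bar g}|_{\bar g}$ is a function on $F$. Its supremum is therefore finite and positive. The group $\Gamma$ preserves the line $\R h\subset\cV$, so it acts by homotheties of $\bar g$, which must then be isometries. Thus $\bar g$ is complete, $(B,h^{-2}g_B)=\R^m$, and $\cV$ consists of the functions $h\chi$ with $\chi$ affine on $\R^m$.

Let $\Sigma$ be a regular level in $\tilde M$. Some nonzero $h\chi\in\Pi_\Sigma$ vanishes on it, so $\Sigma=\{\chi=0\}\times F$. For $x\in\Sigma$, the affine function $\kappa_x/h$ equals $1/h>0$ on the hyperplane $\{\chi=0\}$, and so it is constant there. Hence $\Pi_\Sigma$ is spanned by $h$ and $h\chi$. Different levels give disjoint, hence parallel, hyperplanes, and Lemma \ref{same} applies.

In all cases, then, $\tilde M=\R\times_hN$, with $\Ric_N=\mu g_N$ and $f=f(s)$. The supremum of $|W|$ on the slice $\{s\}\times N$ is $Ch(s)^{-2}$, with $0<C<\infty$. By the observation, $h$ and $f$ are $\ell$-periodic. Integrating \eqref{one} over a period, and then integrating by parts, we get
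\begin{equation}\label{period}
\int_0^\ell\frac{\mu+(n-2)h'^2}{h^3}\,ds=0 .
\end{equation}
If $\mu\geq0$, then $\mu=0$ and $h$ is constant. Then $f''=0$ by \eqref{one}, and the periodic function $f$ is constant. Therefore $\mu<0$.

In this alternative $\pi_1(M)$ is infinite, and at a minimum of $h$ we have $R=(n-1)(\mu/h^2-2h''/h)<0$. The last assertions follow, since by Kuiper's theorem \cite{kuiper} a compact, simply connected, locally conformally flat manifold is conformal to the round sphere.
\end{proof}

\begin{remark}
The second alternative occurs for every compact Einstein manifold $N$ with $\mu<0$. Any nonconstant periodic $h>0$ has a constant multiple satisfying \eqref{period}, and then \eqref{one} has a periodic solution $f$. It is nonconstant, since the right side of \eqref{one} is negative at a maximum of $h$.
\end{remark}

\section{Appendix: a regular level has at most two principal curvatures}

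\begin{proof}[{\bf Proof of Proposition \ref{two}}]
Suppose that $S$ has $k\geq3$ distinct eigenvalues $\xi_i$, with multiplicities $r_i$. By Lemma \ref{basic}, the nearby levels have metrics $g_0(L\cdot,L\cdot)$, where $L=h_i(s)$ on $D_i$. Since the $h_i$ solve the same linear equation, $L$ is a combination of $\mathrm{Id}$ and the shape operator of the initial level, with coefficients depending only on $s$. So $L$ is Codazzi for $g_0$. The metric $g_0(L\cdot,L\cdot)$ then has Levi-Civita connection $L^{-1}\circ\nabla^0\circ L$ and curvature $L^{-1}\Rm^0(X,Y)L$. Evaluating \eqref{gauss} on one vector of each $D_i$ at a fixed point, we find constants $c_{ij}$ with
\begin{equation}\label{app1}
\lambda+q+G\xi_i-\xi_i^2=\sum_j\frac{c_{ij}}{h_ih_j},\qquad G=H-f' .
\end{equation}

Choose a positive local solution $y$ of $y''=qy$ which is proportional to no $h_i$. Introduce a variable $z$ by $dz=y^{-2}ds$, and put $\omega(z)=y^{-2}$. Each $h_i$ is a constant multiple of $y\,(z-z_i)$, where the real numbers $z_i$ are distinct. Thus
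\[
\xi_i=\frac{\omega}{z-z_i}-\frac{\omega_z}2,\qquad 4q=\omega_z^2-2\omega\omega_{zz}.
\]
Multiplying \eqref{app1} by $(z-z_i)^2/\omega$, we obtain a function $C(z)$ and constants $\tilde c_{ij}$ such that
\[
Q(z,z_i)=\sum_j\tilde c_{ij}\frac{z-z_i}{z-z_j},\qquad\text{where}\quad Q(z,\zeta)=-\omega+(G+\omega_z)(z-\zeta)+C(z)(z-\zeta)^2 .
\]
The function $Q$ is quadratic in $\zeta$. Interpolation at three of the $z_i$ gives
\[
Q(z,\zeta)=Q_0(\zeta)+\sum_j\frac{Q_j(\zeta)}{z-z_j},
\]
with polynomials $Q_0,Q_j$ of degree at most two. Since $Q(z,z_j)$ has no pole at $z_j$, we have $Q_j(z_j)=0$. Hence $\omega=-Q(z,z)$ is a polynomial of degree at most two, and so $q$ is constant. Moreover,
\[
G=\partial_zQ(z,\zeta)\big|_{\zeta=z}=-\sum_j\frac{Q_j(z)}{(z-z_j)^2}.
\]
It follows that $Y=f'=\sum r_i\xi_i-G$ is a nonzero rational function of $z$. It is bounded at infinity, and its only possible poles are simple ones at the $z_j$.

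By \eqref{rad} and the trace of \eqref{fund}, the function $2(n-1)\varphi+(n-1)f''+Hf'$ is constant. Differentiating, we get the identity of rational functions
\begin{equation}\label{app2}
(n-1)Y''+(HY)'=2(n-1)qY,\qquad\text{where }\ '=\omega\,\frac d{dz}.
\end{equation}
Suppose that $\omega(z_j)\neq0$, and let $d\in\mathbb Z$ be the order of $Y$ at $z_j$. The leading term of \eqref{app2} gives $(d-1)((n-1)d+r_j)=0$. As $0<r_j<n-1$, we get $d=1$, so $Y(z_j)=0$. Suppose next that $z_j$ is a simple zero of $\omega$, with $\omega_z(z_j)=\gamma$. Then $q=\gamma^2/4$ and $H(z_j)=(2r_j-n+1)\gamma/2$. If $Y$ had a pole at $z_j$, \eqref{app2} would give $H(z_j)=(n-1)\gamma/2$, that is, $r_j=n-1$. So there is no pole at $z_j$.

Consequently, if no $z_j$ is a double zero of $\omega$, then $Y$ has a zero and no pole on the Riemann sphere. If some $z_j$ is a double zero, then $Y$ has at least two zeros and at most one simple pole. Both are impossible, so $k\leq2$.

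On a level, $\nabla S$ is a totally symmetric three-tensor. It vanishes when two of its arguments lie in the same eigenspace, because the eigenvalues are constant. With at most two eigenspaces, this gives $\nabla S=0$. So the level is locally a product along the $D_i$, and \eqref{gauss} shows that the factors have constant Ricci curvature.
\end{proof}

\end{document}
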